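# Longitudinal Gluons and the Shear Viscosity of a Topologically Massive Gluon Plasma

Claude

*Autonomous unpublished manuscript*

## Abstract

Weak-coupling calculations give a gluon plasma the shear viscosity $\eta\sim T^3/(g^4\ln)$, in which a screening mass appears only inside the logarithm. A recent estimate for gluons with a topological $B\wedge F$ mass $m$ has the same form. We show that this law fails once the longitudinal polarization is retained. For $gT\ll m\ll T$ the longitudinal gluons form a rapidly equilibrating fluid that absorbs the transverse ones. We obtain the absorption rate in closed form, with full Bose statistics, and solve the linearized Boltzmann equation at leading order without a relaxation-time or variational ansatz. The result is a power law, $\eta/s\simeq247\,m^2/(g^4T^2)$ for three colors, parametrically below the Yang–Mills value. We also derive a lower bound valid for every $m/T$. At $g=2$ and $m=gT$ it gives $\eta/s>0.55$, so the tree-level theory does not reach the heavy-ion range at that point.

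## 1 Introduction

Flow measurements in heavy-ion collisions indicate that the quark–gluon plasma has $\eta/s$ of roughly $0.08$ to $0.2$ [1]. At weak coupling the viscosity is set by small-angle Coulomb scattering [2]. Arnold, Moore and Yaffe computed it at leading order [3]. For pure $SU(3)$ their next-to-leading-logarithm formula is

$$
\frac{\eta}{s}=\frac{3.87}{g^4\ln(2.765\,T/m_D)},\tag{1}
$$

where $m_D$ is the Debye mass. Most of the next order is also known [4]. Calculations that regulate gluon exchange with a mass [5], including recent Chapman–Enskog results [6], keep two polarizations and share the scaling of Eq. (1).

Mukhopadhyay [7] recently took the regulator to be a gauge-invariant mass produced by a $B\wedge F$ coupling [8]. Using $t$-channel exchange between transverse gluons and a relaxation-time approximation, that work obtained

$$
\frac{\eta}{s}\propto\frac1{g^4\ln(T^2/m^2)}\tag{2}
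$$

and proposed $\eta/s\approx0.1$ at $m\sim gT$, $g\approx2$. The longitudinal polarization was dropped as suppressed by $m/E$. The scalings $1/g^2$ and $m^2/(g^4T^2)$ are also mentioned in Ref. [7], but neither follows from Eq. (2).

Longitudinal amplitudes in fact grow with $E/m$ [9]. The purpose of this work is to find the viscosity when they are included. With $\lambda=g^2N_c$, we obtain

$$
\boxed{\;\frac{\eta}{s}=\frac{768}{\pi}\,\mathcal I\,\frac{m^2}{\lambda^2T^2},\qquad \mathcal I\simeq9.09,\qquad \sqrt\lambda\,T\ll m\ll T.\;}\tag{3}
$$

Here $\mathcal I$ is a one-dimensional integral of an explicit function. Equation (3) is a leading-order kinetic-theory result in the same sense as Ref. [3], with corrections controlled by power counting. Its mechanism is the analogue of radiative viscosity, in which photons carry stress through a well-equilibrated medium [10]. To our knowledge it has not been identified for massive gauge bosons.

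Section 2 specifies the theory. Section 3 gives the amplitudes and the absorption rate, and Sec. 4 solves the Boltzmann equation. Section 5 treats $\eta/s$ and the bound for arbitrary mass. Section 6 concludes.

## 2 Effective massive gluon theory

### 2.1 Action and Feynman rules

Reference [7] computes scattering from the Yang–Mills vertices and a transverse propagator with a pole at $k^2=m^2$. We use the same rules. They follow from the Freedman–Townsend action [11,12],

$$
\mathcal L=-\tfrac14F_{\mu\nu}(A)F^{\mu\nu}(A)+\tfrac m4\varepsilon^{\mu\nu\rho\sigma}B_{\mu\nu}F_{\rho\sigma}(A+V)+\tfrac12m^2V_\mu V^\mu .\tag{4}
$$

At quadratic order, eliminating $V$ gives $-\frac14F^2+\frac1{12}H^2+\frac m4\varepsilon BF$, the action of Ref. [7]. Eliminating $B$ instead forces $A+V$ to be a pure gauge $\omega/g$:

$$
\mathcal L=-\tfrac14F^2+\tfrac12m^2\left(A-\omega/g\right)^2 .\tag{5}
$$

The gauge $\omega=0$ gives massive Yang–Mills theory. Its tree-level four-gluon amplitude depends on the momenta of the exchanged gluon only through $1/(k^2-m^2)$ and the currents

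$$
J_{12}^\mu=(\epsilon_1\!\cdot\!\epsilon_2)(p_1-p_2)^\mu+2(\epsilon_1\!\cdot\! p_2)\epsilon_2^\mu-2(\epsilon_2\!\cdot\! p_1)\epsilon_1^\mu .\tag{6}
$$

These currents are conserved on shell, so the $k^\mu k^\nu$ part of the propagator is irrelevant. The amplitude therefore coincides with the one given by the rules of Ref. [7].

A different non-Abelian extension, with a minimally coupled $B$ and an extra vector field, has been argued to have bounded longitudinal amplitudes [13]. It is not a consistent deformation of the free theory [12], and our results do not refer to it.

### 2.2 Goldstone form

Write $(X\times Y)^a=f^{abc}X^bY^c$ and $f=m/g$. The pure gauge is

$$
\omega_\mu=\frac{\partial_\mu\pi}{f}-\frac{\pi\times\partial_\mu\pi}{2f^2}+\frac{\pi\times(\pi\times\partial_\mu\pi)}{6f^3}+\dots
$$

Through quartic order, the interactions of $\pi$ in Eq. (5) are

$$
\frac g2A^\mu\!\cdot(\pi\times\partial_\mu\pi)-\frac{g^2}{6m}A^\mu\!\cdot\big(\pi\times(\pi\times\partial_\mu\pi)\big)-\frac{g^2}{24m^2}(\pi\times\partial\pi)^2 .\tag{7}
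$$

By the equivalence theorem [9], a longitudinal gluon with $E\gg m$ can be replaced by $\pi$ at leading power. Thermal loops of $\pi$ are of relative order $\lambda T^2/m^2$, which is why we require $m\gg\sqrt\lambda\,T$.

## 3 Gluon scattering and absorption rate

We label polarizations $\mathsf T$ and $\mathsf L$ by their helicity **in the plasma frame**. We set $\delta=m/T$ and $d_A=N_c^2-1$.

### 3.1 Dominant scattering channel

For thermal momenta and fixed angles, Eq. (7) gives

$$
\mathcal M_{\mathsf{LLLL}}\sim g^2\delta^{-2},\qquad \mathcal M_{\mathsf{TLLL}}\sim g^2\delta^{-1},\qquad \mathcal M_{\text{two or more }\mathsf T}\lesssim g^2 .\tag{8}
$$

Thus a transverse gluon mainly undergoes $\mathsf{TL}\to\mathsf{LL}$. There is no $\pi^3$ or $AA\pi$ vertex, so the leading amplitude is the second term of Eq. (7). Take the gluon to be $(p,\epsilon,a)$ and the Goldstone bosons to have momenta $k_{1,2,3}$ and colors $b,c,d$, all incoming. Up to a phase,

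$$
\mathcal M=\frac{g^2}{6m}\left[C_1\,\epsilon\!\cdot\!(k_2-k_3)+C_2\,\epsilon\!\cdot\!(k_3-k_1)+C_3\,\epsilon\!\cdot\!(k_1-k_2)\right].\tag{9}
$$

Here $C_1=f^{abe}f^{ecd}$, and $C_2,C_3$ follow by cycling $b,c,d$. The color sums are $\sum C_iC_j=\frac12N_c^2d_A(3\delta_{ij}-1)$. Since $\sum_i\epsilon\cdot k_i=0$,

$$
\sum_{\rm colors}|\mathcal M|^2=\frac{\lambda^2d_A}{8m^2}\sum_i|\epsilon\cdot k_i|^2 .\tag{10}
$$

Averaging over the color and the two helicities of the transverse gluon gives

$$
\overline{|\mathcal M|^2}=\frac{\lambda^2}{16m^2}\sum_ik_{i\perp}^2 ,\tag{11}
$$

where $\perp$ is relative to $\mathbf p$.

The replacement $\epsilon\to p/m$ in Eq. (10) gives the $\mathsf{LLLL}$ result $\lambda^2d_A(s^2+t^2+u^2)/(32m^4)$. Appendix B recovers this directly from the Yang–Mills vertices, which checks the normalization.

### 3.2 Small-angle scattering

Coulomb scattering with $|t|\sim m^2$ has the total rate $g^4T^3/m^2$. This is of the same order as the rate implied by Eq. (11), so we must check that it does not convert $\mathsf T$ into $\mathsf L$.

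For $|t|\ll s$, the current (6) is contracted with a null vector $\ell$ along the other gluon, and $\ell\cdot p=\ell\cdot p'$. Choose light-front polarizations, with $\ell\cdot\epsilon_{\mathsf T}=0$ and $\epsilon_{\mathsf L}=p/m-m\ell/(\ell\cdot p)$. The $\mathsf L\to\mathsf T$ element is

$$
\ell\cdot J=2(\ell\cdot p)\frac{p\cdot\epsilon'^*}{m}-2(p\cdot\epsilon'^*)\frac{\ell\cdot p}{m}=0 .
$$

On the pole $t=m^2$, the diagonal elements for helicities $(+,-,0)$ are in the ratio $1:1:\frac12$. This is the helicity conservation familiar from Regge theory [14].

Plasma-frame helicity differs from light-front helicity by a rotation of order $\delta$. Coulomb scattering therefore changes the polarization at a rate $O(g^4T)$. Its deflections relax the stress at the usual rate $O(g^4T\ln(1/\delta))$. Both rates are smaller than absorption by $\delta^2$, up to a logarithm.

### 3.3 Absorption rate

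Let $n$ be the Bose distribution and $d\Pi=d^3k/[(2\pi)^32E]$. With the longitudinal gluons in equilibrium, a transverse occupation number relaxes at the rate of absorption minus emission [15]:

$$
\Gamma(p)=\frac{1}{4p\,(1+n_p)}\int d\Pi_1d\Pi_2d\Pi_3\,(2\pi)^4\delta^4(p+k_1-k_2-k_3)\,\overline{|\mathcal M|^2}\;n_1(1+n_2)(1+n_3).\tag{12}
$$

The prefactor includes $\frac12$ for identical final particles. Appendix A evaluates this integral exactly for massless kinematics. With $x=p/T$ and $D_j=\zeta(j)-\mathrm{Li}_j(e^{-x})$,

$$
\Gamma(p)=\frac{\lambda^2T^3}{1536\pi^3m^2}\,\frac{\rho(x)}x,\tag{13}
$$

$$
\rho(x)=xD_3+5D_4+\frac{4\pi^2D_3-36D_5}{x}+\frac{32\pi^2D_4-336D_6}{x^2}+\frac{64\pi^2D_5-672D_7}{x^3}.\tag{14}
$$

Its limits are

$$
\rho\simeq\zeta(3)x+5\zeta(4)\quad(x\gg1),\qquad
\rho\simeq x\left[\frac{2\pi^2}{3}\ln\frac1x+\frac{11\pi^2}{9}-5\zeta(3)\right]\quad(x\ll1).\tag{15}
$$

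## 4 Shear viscosity of the gluonic plasma

### 4.1 Kinetic theory expression

The three polarizations are degenerate, so the distribution is a $3\times3$ matrix in helicity [16]. In a shear flow we write $\delta f=-n(1+n)\chi_{ij}\partial_iu_j/T$. The linearized Boltzmann equation and the viscosity are

$$
\mathcal C\chi=\mathcal S,\qquad \mathcal S_{ij}=n(1+n)\frac{p_{\langle i}p_{j\rangle}}{E}\,\mathbb 1,\qquad \eta=\frac{(\mathcal S,\chi)}{10T}.\tag{16}
$$

Angular brackets denote the traceless part, and $(X,Y)=d_A\int\frac{d^3p}{(2\pi)^3}\mathrm{tr}\,X_{ij}Y_{ij}$. Binary collisions give the matrix version of the quadratic form of Ref. [3]:

$$
(\chi,\mathcal C\chi)=\frac18\int\prod_{a=1}^4d\Pi_a\,(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,n_1n_2(1+n_3)(1+n_4)\,
\big\|(\chi_3+\chi_4)\mathcal M-\mathcal M(\chi_1+\chi_2)\big\|^2 .\tag{17}
$$

The norm sums over colors, polarizations and $i,j$. Forward scattering adds an antisymmetric precession term to $\mathcal C$. It is a commutator with the real part of the self-energy, which is diagonal in helicity and equal for helicities $\pm1$. It therefore acts only on the $\mathsf{TL}$ entries of $\chi$.

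### 4.2 Solution at leading order

Split $\chi$ into the block $\perp$ of $\mathsf{TT}$ entries and the block $\parallel$ of $\mathsf{LL}$ and $\mathsf{TL}$ entries. We count the blocks of $\mathcal C$ in units of $g^4T$, using Eq. (8).

**The block $\mathcal C_{\parallel\parallel}$ is of order $\delta^{-4}$.** On the $\mathsf{LL}$ entry it is the collision operator of a Goldstone gas. Its only zero modes are particle number and four-momentum, so it has none in the shear channel. On the $\mathsf{TL}$ entries it is a pure loss term, equal to half the Goldstone damping rate [17]. Its inverse is thus of order $\delta^4$.

**The block $\mathcal C_{\perp\perp}$ is multiplication by $n(1+n)\Gamma$, up to relative order $\delta^2\ln(1/\delta)$.** At order $\delta^{-2}$ only $\mathcal M_{\mathsf{TLLL}}$ contributes, and $\chi$ acts on its single transverse leg. Different choices of that leg give orthogonal polarization states, so Eq. (17) has no cross terms between legs. The four diagonal terms are equal. They define a loss matrix, which is diagonal by rotational symmetry about $\mathbf p$ and equals $\Gamma\mathbb 1$ by parity. The correction comes from the remaining amplitudes in Eq. (8) and from Sec. 3.2.

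**The block $\mathcal C_{\perp\parallel}$ is of order $\delta^{-2}$.** A term of order $\delta^{-3}$ would require the interference of $\mathcal M_{\mathsf{LLLL}}$ with $\mathcal M_{\mathsf{TLLL}}$. For the polarization states to match, the $\mathsf{TL}$ entry and the $\mathsf{TT}$ entry must act on the same leg. Integrating over the other three legs then gives the $\mathsf{TL}$ element of the loss matrix. This element vanishes by rotational symmetry about $\mathbf p$, which is the reason for using plasma-frame helicities.

Eliminating $\chi_\parallel$ changes $\mathcal C_{\perp\perp}$ by $\mathcal C_{\perp\parallel}\mathcal C_{\parallel\parallel}^{-1}\mathcal C_{\parallel\perp}=O(1)$, which is a relative correction of order $\delta^2$. The source $\mathcal S_\parallel$ contributes to $\eta$ at the same relative order. Hence

$$
\chi_{\perp,ij}=\frac{p_{\langle i}p_{j\rangle}}{p\,\Gamma(p)}\,\mathbb 1,\qquad
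\eta=\frac{2d_A}{15T}\int\frac{d^3p}{(2\pi)^3}\,\frac{p^2\,n(1+n)}{\Gamma(p)} .\tag{18}
$$

The relaxation-time form is here the leading-order solution of the full equation.

Soft momenta do not alter this counting. By Eq. (15), transverse gluons with $p\lesssim m$ carry a fraction $O(\delta^3)$ of the integral (18). A Goldstone boson with $k\sim m$ in Eq. (12) has Bose-enhanced phase space of relative size $\delta$. It also forces $s\lesssim mT$, so $\sum k_{i\perp}^2$ is reduced by a further factor $\delta$.

Loops and processes with an additional gluon are suppressed by $\lambda$ or by $\lambda T^2/m^2$. Debye screening affects only the subleading region of Sec. 3.2.

### 4.3 Final expression

Substituting Eq. (13) into Eq. (18) gives

$$
\eta=\frac{512\pi}{5}\,\mathcal I\,\frac{d_A\,m^2T}{\lambda^2}\left[1+O\!\left(\frac{m^2}{T^2},\frac{\lambda T^2}{m^2}\right)\right],\qquad
\mathcal I=\int_0^\infty\frac{x^5e^x}{(e^x-1)^2}\,\frac{dx}{\rho(x)} ,\tag{19}
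$$

where the error terms may carry logarithms. The integrand of $\mathcal I$ takes the following values.

| $x$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\rho$ | 7.98 | 10.08 | 11.27 | 12.25 | 13.20 | 14.18 | 15.20 | 16.25 | 17.32 | 18.42 |
| integrand | 0.115 | 0.575 | 1.188 | 1.589 | 1.617 | 1.366 | 1.010 | 0.677 | 0.421 | 0.246 |

The integers $x\ge11$ add $0.288$. The trapezoidal rule gives $\mathcal I=9.09$ with unit step and $9.10$ with step two.

## 5 Viscosity to entropy density ratio

### 5.1 Ratio $\eta/s$ for $m\ll T$

With three polarizations the entropy density is $s=2\pi^2d_AT^3/15$. Equation (19) then gives Eq. (3). For $N_c=3$,

$$
\frac\eta s\simeq247\,\frac{m^2}{g^4T^2}.\tag{20}
$$

If $m=\kappa gT$ and $g\to0$ at fixed large $\kappa$, this becomes

$$
\frac\eta s\simeq\frac{247\,\kappa^2}{g^2}.\tag{21}
$$

A mass of order $gT$ therefore lowers the weak-coupling viscosity from order $1/[g^4\ln(1/g)]$ to order $1/g^2$.

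The coefficient in Eq. (20) is large. Comparing with Eq. (1), for a logarithm of about three, absorption dominates Coulomb scattering only when $m/T\lesssim0.07$. Equation (20) should not be extrapolated to $g\approx2$.

### 5.2 A bound for arbitrary mass

We now keep all amplitudes and the exact massive kinematics. The standard variational inequality [3,18] reads

$$
\eta\ge\frac{(\mathcal S,\chi)^2}{10T\,(\chi,\mathcal C\chi)} .\tag{22}
$$

We take $\chi_{ij}=p_{\langle i}p_{j\rangle}\mathbb 1$. The precession term annihilates this function, so Eq. (22) follows from the Cauchy–Schwarz inequality for the form (17). With $\kappa_r=\sum_{j\ge1}K_3(j\delta)/j^r$,

$$
(\mathcal S,\chi)=\frac{15\,d_Am^3T^3\kappa_2}{\pi^2},\qquad s=\frac{3d_Am^3\kappa_1}{2\pi^2}.
$$

The statistical factor in Eq. (17) equals $e^{-(E_1+E_2)/T}\prod_a(1+n_a)$. It is therefore at most $e^{-(E_1+E_2)/T}(1-e^{-\delta})^{-4}$.

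Let $p_*$ and $\theta$ be the center-of-mass momentum and scattering angle, and let $\gamma$ be the Lorentz factor of the pair. In the center-of-mass frame, the change of $\sum p_ip_j$ is a traceless tensor of squared norm $8p_*^4\sin^2\theta$. Boosting, taking the traceless spatial part and averaging over orientations multiplies this by $\frac15[2+2\gamma^2+(2\gamma^2+1)^2/9]$. Integration over the total momentum then yields the usual Chapman–Enskog weight [18]:

$$
(\chi,\mathcal C\chi)\le\frac{\lambda^2d_Am^8\,\mathcal J}{8192\pi^5(1-e^{-\delta})^4},\qquad
\mathcal J=\int_0^\infty dw\,w^3\,\bar Y(w)\,\mathcal K\big(\delta\sqrt{4+w}\big),\tag{23}
$$

$$
\mathcal K(z)=\frac{K_1(z)}z+\frac{2K_2(z)}{z^2}+\frac{4K_3(z)}{3z^3}.
$$

Here $4+w$ is the squared center-of-mass energy in units of $m^2$. We have written $\sum|\mathcal M|^2=\lambda^2d_AY$ and $\bar Y=\frac12\int d\cos\theta\,\sin^2\theta\;Y$.

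Appendix B computes $Y$ exactly and shows that

$$
16\bar Y\le\frac{5049}{w}+2837+340w+\frac23w^2 .\tag{24}
$$

The required moments are Bessel functions of argument $2\delta$:

$$
M_j=\int_0^\infty w^j\,\mathcal K\,dw=j!\left(\frac4\delta\right)^{j+1}\left[\frac{K_j}{2\delta}+\frac{2K_{j-1}}{(2\delta)^2}+\frac{4K_{j-2}}{3(2\delta)^3}\right].
$$

For every $m/T$ we thus obtain

$$
\frac\eta s\ \ge\ \frac{122880\,\pi^3}{\lambda^2\delta^5}\;\frac{\kappa_2^2}{\kappa_1}\;\frac{16\,(1-e^{-\delta})^4}{5049M_2+2837M_3+340M_4+\frac23M_5}.\tag{25}
$$

### 5.3 Implications for the quark–gluon plasma

The point $g=2$, $N_c=3$, $m=gT$ has $\lambda=12$ and $\delta=2$. The logarithm in Eq. (2) is negative there, so that formula cannot be used. In Eq. (25) we have $\kappa_1=0.6632$, $\kappa_2=0.6551$ and

$$
(M_2,M_3,M_4,M_5)=(0.0983,\ 0.951,\ 15.10,\ 360.9).
$$

These values give

$$
\eta/s>0.55 .\tag{26}
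$$

The tree-level binary Boltzmann equation of this model therefore excludes $\eta/s\approx0.1$ at that point. The bound says nothing about higher-order corrections, which need not be small at $g=2$.

Our results concern the pure gluon plasma, as do those of Ref. [7]. Quarks have no amplitudes that grow with $E/m$, so they would still relax at the Coulomb rate and would dominate the viscosity for $m\ll T$.

## 6 Conclusions

A topological mass adds a third polarization, and for $gT\ll m\ll T$ this polarization controls momentum transport. Transverse gluons carry the stress and lose it through $\mathsf{TL}\to\mathsf{LL}$ scattering, at the rate given by Eqs. (13) and (14). The Coulomb logarithm is then replaced by the power law (3).

This lowers the viscosity parametrically at weak coupling. At the parameters proposed for heavy-ion collisions, however, the bound (26) lies well above the inferred range. A determination of $\eta/s$ throughout $m\sim T$ would require solving Eq. (16) with all helicity amplitudes.

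## Appendix A: Derivation of the absorption rate

Set $T=1$ and write Eq. (12) as $\Gamma=\lambda^2W/(64m^2x)$. We show that $W=\rho/(24\pi^3)$.

### A.1 Position-space representation

The thermal Wightman function, shifted by half a period in imaginary time, is

$$
G(t,r)=\frac1{4\pi^2r}\int_0^\infty dk\,\frac{\sin kr\cos kt}{\sinh(k/2)}=\frac{U}{8\pi r},\qquad
U=\frac{2\sinh y}{\cosh y+\cosh2\pi t},\qquad y=2\pi r .
$$

Energy conservation gives

$$
\frac{n_1(1+n_2)(1+n_3)}{1+n_p}=\frac{2\sinh(x/2)}{\prod_i2\sinh(k_i/2)} .
$$

In the Fourier transform of $-G^2\nabla_\perp^2G$, the three choices of incoming line produce $\sum_ik_{i\perp}^2$. The $1\leftrightarrow3$ cuts are collinear and contribute nothing. After one integration by parts,

$$
W=4\sinh\frac x2\int d^4X\,e^{ip\cdot X}\,G\,(\nabla_\perp G)^2 .
$$

Let $\nu=x/2\pi$ and $z=\nu y$, and define $\widehat h=\frac12\sinh\frac x2\int dt\,e^{ixt}h$. The angular integral equals $8\pi j_1(z)/z$. With primes on $U$ denoting $\partial_y$,

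$$
W=\frac1{2\nu}\int_0^\infty dy\,\frac{j_1(z)}{y^2}\left[\widehat{UU'^2}-\frac{2I_3'}{3y}+\frac{I_3}{y^2}\right],\qquad I_k=\widehat{U^k}.\tag{A1}
$$

### A.2 Time integral

We have $I_1=\sin z$ and $U'=U\coth y-U^2/2$. The second identity implies

$$
I_{k+1}=2I_k\coth y-\frac2kI_k',\qquad \widehat{UU'^2}=I_3\coth^2y-I_4\coth y+\tfrac14I_5 .
$$

In terms of $\phi=\coth y\,\sin z$, the recursion gives

$$
I_3=(4-2\nu^2)\sin z-6\phi',\qquad
\widehat{UU'^2}=\frac{\nu^4+\nu^2}{6}\sin z+\left(\frac13-\frac{\nu^2}4\right)\phi'-\frac7{12}\phi''' .
$$

### A.3 Radial integral

The integrand of Eq. (A1) is even and regular at the origin. We extend it to the whole line, shift the contour slightly upward and integrate the $\phi$ terms by parts. With $F=j_1(z)/z^2$ and primes on $F$ denoting $\partial_z$,

$$
4W=\int dz\,F\left[\frac{\nu^4+\nu^2}6\sin z+(4\nu^2-2\nu^4)\left(\frac{\sin z}{z^2}-\frac{2\cos z}{3z}\right)\right]
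+\int dz\,\coth\frac z\nu\,\sin z\left[\nu^3H-\frac\nu3F'\right].\tag{A2}
$$

The two functions in the last bracket are

$$
F'=\frac{\sin z}{z^3}+\frac{4\cos z}{z^4}-\frac{4\sin z}{z^5},
$$

$$
H=\frac{F'}4+\frac{7F'''}{12}+4\Big(\frac Fz\Big)''+6\Big(\frac F{z^2}\Big)'
=-\frac{\sin z}{3z^3}-\frac{5\cos z}{6z^4}-\frac{3\sin z}{z^5}-\frac{14\cos z}{z^6}+\frac{14\sin z}{z^7}.
$$

The first integral in Eq. (A2) has a pole only at $z=0$ and equals $\pi(\nu^4+13\nu^2)/90$.

In the second, close the $e^{-2iz}$ terms downward and all others upward. The poles lie at $z=ijx/2$ for integer $j$. Their residues sum to

$$
\int dz\coth\frac z\nu\,\frac{\sin^2z}{z^k}=(-1)^{(k-1)/2}\Big(\frac2x\Big)^{k-1}D_k+\pi r_k\qquad(k\text{ odd}),
$$

$$
\int dz\coth\frac z\nu\,\frac{\sin z\cos z}{z^k}=(-1)^{k/2}\Big(\frac2x\Big)^{k-1}L_k+\pi r_k\qquad(k\text{ even}),
$$

where $L_k=\mathrm{Li}_k(e^{-x})$. The pole at the origin gives

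$$
r_3=-\frac{2\nu}3+\frac1{3\nu},\qquad r_4=\frac\nu3-\frac1{3\nu}-\frac1{90\nu^3},\qquad r_5=\frac{2\nu}{15}-\frac2{9\nu}-\frac1{45\nu^3},
$$

$$
r_6=-\frac{2\nu}{45}+\frac1{9\nu}+\frac1{45\nu^3}+\frac1{945\nu^5},\qquad
r_7=-\frac{4\nu}{315}+\frac2{45\nu}+\frac2{135\nu^3}+\frac2{945\nu^5}.
$$

These terms contribute $\pi/108-\pi(\nu^4+13\nu^2)/90$ to Eq. (A2). Therefore

$$
4W=\frac\pi{108}+\frac2{3\pi}\left[\frac{D_3}x-\frac{8L_4}{x^2}+\frac{16D_5}{x^3}\right]
+\frac1{\pi^3}\left[\frac{xD_3}6-\frac{5L_4}6-\frac{6D_5}x+\frac{56L_6}{x^2}-\frac{112D_7}{x^3}\right].
$$

Using $\pi^4/18=5\zeta(4)$ and $336\zeta(6)=32\pi^2\zeta(4)$, we obtain Eq. (14).

### A.4 Checks

At large $x$ the final-state Bose factors can be dropped in the first two orders. The two-body phase-space average is then $\langle\sum k_{i\perp}^2\rangle=\frac53k_{1\perp}^2+\frac13s$. Integrating over $k_1$ gives $24\pi^3W=\zeta(3)x+5\zeta(4)$, in agreement with Eq. (15).

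At small $x$, the terms of order $x^{-2}$, $x^{-1}$ and $x^0$ in Eq. (14) cancel, as detailed balance requires.

## Appendix B: Squared matrix element for gluon scattering

### B.1 Color and polarization sums

Set $m=1$ and $(\sigma_1,\sigma_2,\sigma_3)=(s-1,t-1,u-1)$, so that $\sum\sigma_i=1$. Define $y_1=\sigma_2\sigma_3$ and its cyclic images, together with $e_2=\sum y_i$ and $e_3=\sigma_1\sigma_2\sigma_3$.

The amplitude is $g^2\sum_iC_iN_i/\sigma_i$, where

$$
N_1=J_{12}\cdot J_{34}+\sigma_1\left[(\epsilon_1\!\cdot\!\epsilon_3)(\epsilon_2\!\cdot\!\epsilon_4)-(\epsilon_1\!\cdot\!\epsilon_4)(\epsilon_2\!\cdot\!\epsilon_3)\right].
$$

The numerators obey $N_1+N_2+N_3=0$ also in the massive theory [19]. This identity eliminates the cross terms and leaves

$$
Y=\sum_i\mathcal N_i\left[\frac1{\sigma_i^2}+\frac{1-2\sigma_i}{2e_3}\right],\qquad\mathcal N_i=\sum_{\rm pol}N_i^2 .\tag{B1}
$$

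In the center-of-mass frame, let $\mathbf n$ be the beam axis and let $\mathbf a,\mathbf b$ be real rest-frame polarizations of the incoming pair. Put $\Theta=\mathbf a_\perp\!\cdot\mathbf b_\perp$, $\Lambda=a_\parallel b_\parallel$ and $\mathbf Z=a_\parallel\mathbf b_\perp+b_\parallel\mathbf a_\perp$. Then $J_{12}^0=0$. The spatial current, and the electric and magnetic parts of $\epsilon_1\wedge\epsilon_2$, are

$$
\mathbf J=2p_*\left[\left(\tfrac{s+2}2\Lambda-\Theta\right)\mathbf n+\sqrt s\,\mathbf Z\right],\qquad
\mathbf e=p_*\left(\sqrt s\,\Lambda\mathbf n+\mathbf Z\right),
$$

$$
\mathbf h=\mathbf a_\perp\times\mathbf b_\perp+\tfrac{\sqrt s}2\,\mathbf n\times(a_\parallel\mathbf b_\perp-b_\parallel\mathbf a_\perp).
$$

With primes for the outgoing pair, $N_1=\mathbf J\cdot\mathbf J'+\sigma_1(\mathbf h\cdot\mathbf h'-\mathbf e\cdot\mathbf e')$. The nonzero polarization sums are

$$
\sum\Theta^2=2,\qquad\sum\Lambda^2=1,\qquad\sum Z_iZ_j=2\delta^\perp_{ij},\qquad\sum h_ih_j=2n_in_j+\tfrac s2\delta^\perp_{ij}.
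$$

Writing $c=\cos\theta$, we find

$$
\begin{aligned}
\mathcal N_1={}&p_*^4\Big\{c^2\left[64+16(s+2)^2+(5s+4)^2\right]+4s(1-c^2)\left[32+(s+5)^2\right]+4(3s+1)^2(1+c^2)\Big\}\\
&+(s-1)^2\left[4c^2+2s(1-c^2)+\tfrac{s^2}4(1+c^2)\right].
\end{aligned}
$$

Substituting $p_*^2=(s-4)/4$ and $c=(t-u)/(s-4)$, and using crossing, gives

$$
16\mathcal N_i=105\sigma_i^4-136\sigma_i^3-1146\sigma_i^2+1528\sigma_i+3105+y_i\left(16\sigma_i^3-116\sigma_i^2+152\sigma_i-324\right).
$$

Equation (B1) then reduces to

$$
16Y=796-e_2+\frac{1377}{e_3}+\sum_i\left[\frac{3105-324y_i}{\sigma_i^2}+\frac{2105+4y_i}{\sigma_i}\right].\tag{B2}
$$

At high energy and fixed angle, $Y\to-e_2/16\to(s^2+t^2+u^2)/32$, as found in Sec. 3.1. The leading forward pole is $4s^2(2+\frac14)^2/(t-1)^2$, which reproduces the couplings $1:1:\frac12$ of Sec. 3.2.

### B.2 Bound on the angular average

Let $\xi=(1-\cos\theta)/2$, $\sigma=\sigma_1=w+3$ and $\tau=-\sigma_2=1+w\xi$. Using the symmetry $\xi\leftrightarrow1-\xi$, Eq. (B2) gives

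$$
16\bar Y=\int_0^1d\xi\;4\xi(1-\xi)\left[c_0+\frac{2c_1}{\tau}+\frac{2c_2}{\tau^2}\right].
$$

For $w\ge0$ the coefficients satisfy

$$
c_0=796+\sigma(w-6)+\frac{3105}{\sigma^2}+\frac{2105}\sigma-y_1\left(1-\frac4\sigma+\frac{324}{\sigma^2}\right)\le1825+w^2,
$$

$$
c_1=4\sigma(w+2)-324\sigma-2105+\frac{1377}{\sigma(w+2)}\le4w^2,
$$

$$
c_2=5049+1620w+324w^2 .
$$

Since $\tau\ge w\xi$ and $\tau^2\ge4w\xi$, the weighted integrals of $1$, $1/\tau$ and $1/\tau^2$ are at most $2/3$, $2/w$ and $1/(2w)$, respectively. Adding the three contributions proves Eq. (24).
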